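\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Pb}{P_\beta}
\newcommand{\gb}{\gamma_\beta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Young's law for charged droplets]{Young's law for charged capillarity droplets:\\ arbitrary charges in the plane and small charges in higher dimension}
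\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider convex conducting droplets which lie on a flat support and minimize the sum of capillarity and Coulomb energy. In the plane we prove that Young's law holds for every value of the charge. This removes the smallness assumption from a theorem of Goldman, Novaga and Prade. We also find the blow-up rate of the curvature at the contact points. In dimension $n\ge3$ we prove that for small charges the minimizer is unique up to translation, is axially symmetric and satisfies Young's law.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $H:=\{x\in\R^n:x_n\ge0\}$, $\beta\in(-1,1)$ and $Q>0$. This paper is about the contact angle of the solutions of
\begin{equation}\label{min}
\min\left\{\cF_Q(E):=\Pb(E)+Q^2\cI(E)\ :\ E\subset H \text{ convex body},\ |E|=1\right\}.
\end{equation}
Convex bodies are compact and have interior points. The two terms are the capillarity energy
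\[
\Pb(E):=\cH^{n-1}(\partial E\cap\{x_n>0\})-\beta\,\cH^{n-1}(\partial E\cap\partial H)
\]
and the Coulomb energy of a conductor with unit charge,
\[
\cI(E):=\min_{\mu}\iint\log\frac1{|x-y|}\,d\mu(x)d\mu(y)\quad(n=2),\qquad
\cI(E):=\min_{\mu}\iint\frac{d\mu(x)d\mu(y)}{|x-y|^{n-2}}\quad(n\ge3),
\]
where $\mu$ ranges over the probability measures on $E$. Without a constraint such as convexity, problems of this type are ill-posed \cite{GNR15,GNR18}. We call $E\cap\partial H$ the base of $E$ and $\Sigma:=\partial E\cap\{x_n>0\}$ its free boundary. Contact angles are measured inside $E$.

An uncharged droplet meets $\partial H$ at Young's angle
\[
\gb:=\arccos\beta .
\]
In the theory of electrowetting it has been argued that an electric field leaves this angle unchanged and makes the curvature diverge at the contact line, see \cite{BVQM,SW} for related models. Problem \eqref{min} was studied by Goldman, Novaga and Prade \cite{GNP}. They prove that minimizers exist for all $n,\beta,Q$ \cite[Theorem 1.1]{GNP}. For $n=2$ they prove that the base has positive length, that $\Sigma$ is locally $C^{1,1}$, and that the contact angles equal $\gb$ when $Q$ is small enough \cite[Theorem 1.2]{GNP}. For general $Q$ they obtain only the inequality $\gamma\ge\gb$. To our knowledge this is the best result available, and nothing is known about the contact angle in \eqref{min} for $n\ge3$.

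Our main result settles the planar question.

\begin{theorem}\label{thm:main}
Let $n=2$. For every $\beta\in(-1,1)$ and every $Q>0$, both contact angles of any minimizer of \eqref{min} satisfy $\cos\gamma=\beta$.
\end{theorem}

The next result describes the free boundary. We denote by $\kappa_E$ its curvature and by $u_E$ the logarithmic potential of the optimal measure. The Euler--Lagrange equation is
\begin{equation}\label{EL}
\kappa_E=\lambda+\frac{Q^2}{2\pi}|\nabla u_E|^2,\qquad \lambda:=\frac{\Pb(E)-Q^2}{2}.
\end{equation}

\begin{theorem}\label{thm:reg}
Let $n=2$, $\beta\in(-1,1)$ and let $E$ be a minimizer of \eqref{min}.
\begin{itemize}
\item[(i)] For every $Q>0$, near each contact point $P$ the curve $\Sigma$ is $C^\infty$ and satisfies \eqref{EL}. Moreover, for some $C>0$,
\[
\kappa_E(x)=(C+o(1))\,|x-P|^{-\frac{2(\pi-\gb)}{2\pi-\gb}}\qquad\text{as }x\to P,\ x\in\Sigma .
\]
\item[(ii)] If $Q^2\le2(\gb-\sin\gb\cos\gb)^{1/2}$, then $E$ is unique up to horizontal translations and has a vertical axis of symmetry. The whole of $\Sigma$ is $C^\infty$ and satisfies \eqref{EL}, and $\inf_\Sigma\kappa_E>0$.
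\item[(iii)] If $Q$ is large enough, depending on $\beta$, then $\Sigma$ contains a segment.
\end{itemize}
\end{theorem}

Item (ii) solves the open problem stated in the introduction of \cite{GNP}. Our last result covers all higher dimensions, including the physical one.

\begin{theorem}\label{thm:high}
Let $n\ge3$ and $\beta\in(-1,1)$. There is $Q_0=Q_0(n,\beta)>0$ such that for $Q\le Q_0$ the minimizer of \eqref{min} is unique up to horizontal translations. It is a body of revolution about a vertical axis, its base is an $(n-1)$-dimensional ball of positive radius, and $\cos\gamma=\beta$ at every point of the contact line.
\end{theorem}

We now outline the proofs. As observed in \cite[Theorem 4.12]{GNP}, in the plane Young's law can fail only if $\Sigma$ reaches the contact point along a segment $\Gamma$. In \cite{GNP} this is ruled out by showing that $\Sigma$ contains no segments at all. By Theorem \ref{thm:reg}(iii), that statement is false for large charges. A $\Lambda$-minimality property is not enough either \cite[Lemma 4.14]{GNP}.

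We compare instead the electrostatic pressure on $\Gamma$ with that on the base. First variations determine the total force and the torque on the base, and show that the mean pressure on the base exceeds that on $\Gamma$ by a definite amount (Lemma \ref{lem:first}). Global competitors bound $Q^2$ in terms of the capacity of $E$ (Lemma \ref{lem:global}). A conformal estimate, valid for general convex bodies, then shows that such a large pressure difference is impossible (Theorem \ref{thm:sides}).

For $n\ge3$ we first minimize among bodies of revolution and prove Young's law for the resulting body. We then show that every other candidate has larger energy, by an expansion in the spirit of Fuglede \cite{Fug}. Here the reference body has an edge, along which the electric field is unbounded, and the competitors need not be Lipschitz graphs over it.

\begin{remark}
Several ingredients come from earlier work. The function $\eta$ of Lemma \ref{lem:first} plays the role of the multiplier for the convexity constraint, as in \cite{LNP}. Minkowski addition and a Brunn--Minkowski inequality for a capacity were applied to charged drops in \cite{MNR}. Estimating the capacity by a radial transplantation of the potential is Prunier's argument for the ball \cite{Pru}.
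\end{remark}

We do not know whether the smallness of $Q$ is needed for Young's law when $n\ge3$.

Section \ref{sec:prel} collects tools from capillarity and function theory. Section \ref{sec:opt} contains the optimality conditions in the plane. Theorems \ref{thm:main} and \ref{thm:reg} are proved in Section \ref{sec:plane}, and Theorem \ref{thm:high} in Section \ref{sec:high}.

\section{Preliminaries}\label{sec:prel}

We write $P(E)$ for the perimeter of $E$ and $\nu$ for its outer normal. The length of a segment $J$ is $|J|$. Integrals over curves are taken with respect to arclength unless stated otherwise.

\subsection{Capillarity}
The following facts can be found in \cite{PP}. If $F\subset H$ has finite volume and perimeter, then
\begin{equation}\label{Pb}
\Pb(F)=\int_{\partial^*F\cap\{x_n>0\}}(1-\beta\nu_n)\,d\cH^{n-1}\ge\frac{1-\beta}2P(F).
\end{equation}
Let $W\subset H$ be the spherical cap of unit volume and contact angle $\gb$ whose base is centred at $0$. If $R$ is the radius of its sphere, then $\Pb(W)=n/R$. For $n=2$ this gives $\Pb(W)=2(\gb-\sin\gb\cos\gb)^{1/2}$. By \cite[Theorem 1.1]{PP} there is $c=c(n,\beta)>0$ such that
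\begin{equation}\label{quant}
\Pb(F)\ge\Pb(W)|F|^{\frac{n-1}n}\big(1+c\,\alpha(F)^2\big),\qquad
\alpha(F):=\min_{x\in\partial H}\frac{|F\Delta(x+|F|^{1/n}W)|}{|F|}.
\end{equation}

\subsection{Logarithmic capacity and conformal maps}
We identify $\R^2$ with $\CC$. For a non-degenerate continuum $E$ with connected complement, let $\mu_E$ be its equilibrium measure and $\cp E:=e^{-\cI(E)}$. Let $\Psi_E(w)=(\cp E)\,w+O(1)$ be the conformal map of $\{|w|>1\}$ onto $\CC\setminus E$. The Green function with pole at infinity is $G_E:=\log|\Psi_E^{-1}|=\cI(E)-u_E$.

If $E$ is a convex body, we set $f:=|\nabla G_E|$ on $\partial E$, in the sense of exterior nontangential limits. Then $d\mu_E=f\,ds/2\pi$, and $f\in L^p(\partial E)$ for some $p>2$, see \cite[Theorem 3.1]{GNR18} or \cite[Theorem 2.3]{GNP}. For compact convex sets we have the Brunn--Minkowski inequality \cite{Pom59,Bor}
\begin{equation}\label{BM}
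\cp(E+F)\ge\cp E+\cp F .
\end{equation}
We need two further classical facts, a form of Hadamard's formula and Pick's inequality. We include the proofs.

\begin{lemma}\label{lem:had}
If $E\subset\CC$ is a convex body and $V:\partial E\to\CC$ is Lipschitz, then
\[
\iint\re\frac{V(x)-V(y)}{x-y}\,d\mu_E(x)d\mu_E(y)=\frac1{2\pi}\int_{\partial E}f^2\,V\cdot\nu .
\]
\end{lemma}

\begin{proof}
Extend $V$ to a Lipschitz function on $\CC$, write $\Psi=\Psi_E$, and assume that $0$ is interior to $E$. For $r>1$, $w=re^{it}$ and $w'=re^{it'}$, the residue theorem gives
\[
\mathrm{p.v.}\int_0^{2\pi}\frac{1}{\Psi(w)-\Psi(w')}\,\frac{dt'}{2\pi}=\frac1{2w\Psi'(w)} .
\]
Hence
\[
\iint\frac{V(\Psi(w))-V(\Psi(w'))}{\Psi(w)-\Psi(w')}\,\frac{dt\,dt'}{4\pi^2}=\int\frac{V(\Psi(w))}{w\Psi'(w)}\,\frac{dt}{2\pi}.
\]
Since $E$ is star-shaped, $\Psi/(w\Psi')$ has positive real part, so $1/\Psi'$ is in the Hardy space $H^p$ for $p<1$. On the unit circle $\int dt/|\Psi'|=\int_{\partial E}f^2<\infty$. Thus $1/\Psi'\in H^1$ by Smirnov's theorem \cite[Theorems 3.2 and 2.11]{Dur}, and we may let $r\to1$. It remains to take real parts and use $w\Psi'=\nu/f$ and $dt=f\,ds$.
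\end{proof}

\begin{lemma}\label{lem:pick}
If $S\subset E$ are continua as above, then $\cp E\,\sinh^2(G_E/2)\le\cp S\,\sinh^2(G_S/2)$ in $\CC\setminus E$.
\end{lemma}

\begin{proof}
The function $h(\zeta):=1/\Psi_S^{-1}(\Psi_E(1/\zeta))$ is a univalent self-map of the unit disk with $h(0)=0$ and $h'(0)=\cp S/\cp E$. Compose it with a suitably rotated Koebe function and apply the growth theorem. This gives $|h|/(1-|h|)^2\le h'(0)|\zeta|/(1-|\zeta|)^2$. Since $|\zeta|=e^{-G_E}$ and $|h|=e^{-G_S}$, this is the claim.
\end{proof}

\section{Optimality conditions under convexity constraint}\label{sec:opt}

In this section $n=2$, $Q>0$ is arbitrary and $E$ is a minimizer of \eqref{min}. Its base $B$ has length $b>0$ by \cite[Theorem 1.2]{GNP}. We place the contact points at $P_1=b/2$ and $P_2=-b/2$, and call $\gamma_1,\gamma_2$ the contact angles.

Let $F$ be any convex body and $J\subset\partial F$ a segment. Laying $F$ on $\partial H$ along $J$ and rescaling it to unit area, we get
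\begin{equation}\label{test}
\cF_Q(E)\le\frac{P(F)-(1+\beta)|J|}{|F|^{1/2}}+Q^2\cI(F)+\frac{Q^2}2\log|F| .
\end{equation}
The choice $F=E$ shows that
\begin{equation}\label{longest}
\text{every segment in $\partial E$ has length at most $b$.}
\end{equation}

We parametrize $\partial E$ counterclockwise by arclength. The unit tangent is $\tau=e^{i\theta}$ with $\theta$ non-decreasing, and $\nu=-i\tau$. Let $K\subset\Sigma$ be the support of $d\theta$ in $\Sigma$. The components of $\Sigma\setminus K$ are the maximal open segments of $\Sigma$. With $\lambda$ as in \eqref{EL} we set
\[
g:=\lambda+\frac{Q^2}{2\pi}f^2,\qquad N(\gamma):=\frac{1-\beta\cos\gamma}{\sin\gamma}.
\]
Note that $N(\gb)=\sin\gb$ and that $N$ is increasing on $[\gb,\pi)$.

\begin{lemma}\label{lem:first}
We have $\gamma_1,\gamma_2\in[\gb,\pi)$ and
\begin{equation}\label{base}
\int_Bg=N(\gamma_1)+N(\gamma_2),\qquad\int_Bx_1\,g=\frac b2\big(N(\gamma_1)-N(\gamma_2)\big).
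\end{equation}
Moreover $\theta$ is continuous on $\Sigma$, and there is a continuous function $\eta$ on $\Sigma$ such that
\begin{equation}\label{eta}
d\eta=g\,ds-d\theta,\qquad\eta=0\ \text{ on }K,\qquad\lim_{x\to P_1}\eta(x)=\frac{\beta-\cos\gamma_1}{\sin\gamma_1}\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: first variation.} Let $\omega:=1$ on $\Sigma$ and $\omega:=-\beta$ on $B$. We call $v\in L^\infty(\partial E;\CC)$ admissible if $\int v\tau=0$, if $v$ is real or constant on $B$, and if $\theta+\arg(1+tv)$ is non-decreasing for small $t>0$.

Let $V$ be any primitive of $v\tau$. For small $t>0$ the curve $x+tV(x)$ bounds a convex body $E_t$, and $B$ is mapped to a segment $B_t$. We have
\[
P(E_t)-(1+\beta)|B_t|=\int\omega\,|1+tv|,\qquad|E_t|=1+t\int V\cdot\nu+O(t^2).
\]
Testing $\cI(E_t)$ with the image of $\mu_E$ and using Lemma \ref{lem:had}, we find
\[
\cI(E_t)\le\cI(E)-\frac t{2\pi}\int f^2\,V\cdot\nu+O(t^2).
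\]
Therefore \eqref{test} gives $\int\omega\re v\ge\int g\,V\cdot\nu$.

Constant fields $V$ show that $\int g\nu=0$. Hence $g\tau$ has an absolutely continuous primitive $U:\partial E\to\CC$. Integrating by parts, we obtain for all admissible $v$
\begin{equation}\label{var}
\int(\omega-U\cdot\nu)\re v-\int(U\cdot\tau)\im v\ge0 .
\end{equation}
Every real $v$ with $\int v\tau=0$ is admissible. Thus $\omega-U\cdot\nu$ is a linear combination of the components of $\tau$. After adding a constant to $U$ we have
\begin{equation}\label{Unu}
U\cdot\nu=\omega\qquad\text{a.e. on }\partial E .
\end{equation}
We set $\eta:=U\cdot\tau$.

\emph{Step 2: corners.} Let $\theta$ have a jump $\delta\in[0,\pi)$ at a point $x$, and denote one-sided limits at $x$ by $\pm$. Since $U$ is continuous, \eqref{Unu} gives
\begin{equation}\label{jump}
\eta_+\sin\delta=\omega_+\cos\delta-\omega_-,\qquad\eta_-\sin\delta=\omega_+-\omega_-\cos\delta .
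\end{equation}
At the contact points $\omega_+\ne\omega_-$, so $\delta=\pi-\gamma_i>0$ there.

Suppose that $\delta>0$ and $x\in\Sigma\cup\{P_1\}$. Let $J$ be a short arc starting at $x$. Take $v=-i$ on $J$, and choose $v$ real elsewhere so that $\int v\tau=0$. This is possible because the tangents outside $J$ span $\R^2$. This $v$ is admissible, so $\int_J\eta\ge0$ by \eqref{var}, and hence $\eta_+\ge0$.

If $x\in\Sigma$, then \eqref{jump} gives $\eta_+=-\tan(\delta/2)<0$. So $\Sigma$ has no corners. If $x=P_1$, then \eqref{jump} gives $\eta_+=(\beta-\cos\gamma_1)/\sin\gamma_1$. So $\gamma_1\ge\gb$, and $\gamma_2\ge\gb$ by reflection.

\emph{Step 3: conclusion.} On $B$ we have $\eta'=g$. By \eqref{jump}, $\eta$ goes from $-N(\gamma_2)$ at $P_2$ to $N(\gamma_1)$ at $P_1$. Both ends of $B$ are corners, so both choices $v=\pm i$ on $B$, completed by a real function on $\Sigma$, are admissible. Hence $\int_B\eta=0$, and \eqref{base} follows by integration by parts.

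On $\Sigma$ we have $d\nu=\tau\,d\theta$ and $d\tau=-\nu\,d\theta$. Differentiating $U\cdot\nu=1$ and $U\cdot\tau=\eta$ gives $\eta\,d\theta=0$ and $d\eta=g\,ds-d\theta$.
\end{proof}

The next lemma uses more than stationarity.

\begin{lemma}\label{lem:global}
We have $Q^2\le\frac32\Pb(E)$. If $\lambda<0$, then also $\Pb(E)\le4(1-\beta)\cp E$, and therefore
\begin{equation}\label{Qcap}
Q^2\le6(1-\beta)\cp E .
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ and $J$ be the images of $E$ and $B$ under the linear map $z\mapsto z+\eps e^{i\vartheta}\bar z$. Then $|F|=1-\eps^2$ and
\begin{gather*}
P(F)-(1+\beta)|J|=\int\omega\,\big|1+\eps e^{i(\vartheta-2\theta)}\big|,\\
\cI(F)\le\cI(E)-\iint\log\Big|1+\eps e^{i\vartheta}\frac{\bar x-\bar y}{x-y}\Big|\,d\mu_E(x)d\mu_E(y).
\end{gather*}
We insert this in \eqref{test} and average over $\vartheta\in[0,2\pi]$. The logarithm has mean zero, and $|1+\eps e^{i\vartheta}|$ has mean $1+\eps^2/4+O(\eps^4)$. Thus
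\[
0\le\Big(\frac34\Pb(E)-\frac{Q^2}2\Big)\eps^2+O(\eps^4),
\]
which is the first claim.

Now let $\lambda<0$, that is $\Pb(E)<Q^2$, and suppose that $\Pb(E)>4(1-\beta)\cp E$. Set $E_t:=E+[0,te_1]$. Then $\Pb(E_t)=\Pb(E)+(1-\beta)t$, and $\cp E_t\ge\cp E+t/4$ by \eqref{BM}. Hence $\Pb(E_t)/\cp E_t<\Pb(E)/\cp E$ for $t>0$. With $X_t:=\Pb(E_t)|E_t|^{-1/2}$ we have
\[
\cF_Q(|E_t|^{-1/2}E_t)=X_t-Q^2\log X_t+Q^2\log\frac{\Pb(E_t)}{\cp E_t}.
\]
Here $X_0<Q^2$, and $X_t\to\infty$ because $|E_t|$ is affine in $t$. So $X_t=Q^2$ for some $t>0$. Since $X\mapsto X-Q^2\log X$ is minimal at $Q^2$, this contradicts the minimality of $E$.
\end{proof}

\section{Young's law and regularity in the planar case}\label{sec:plane}

We start with the comparison between two adjacent sides. No minimality is assumed in it.

\begin{theorem}\label{thm:sides}
Let $E\subset H\subset\R^2$ be a convex body with base $B=[P_2,P_1]$, where $P_1=-P_2=b/2>0$, and with contact angles $\gamma_2\le\gamma_1=\gamma<\pi$. Let $\Gamma\subset\overline\Sigma$ be a segment of length $\ell\in(0,b]$ with an endpoint at $P_1$. If $\int_Bx_1f^2\ge0$, then
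\[
\Delta:=\cp E\,\Big(\int_Bf^2-\frac b\ell\int_\Gamma f^2\Big)<\frac{2\pi}3\cot\frac\gamma2 .
\]
\end{theorem}

\begin{proof}
Set $a:=1-\gamma/\pi\in(0,1)$ and $A_\pm:=\int_{-1}^1(1-x^2)^{\pm a}dx$. Since $\Delta$ is scale invariant, we may assume that $b=A_+$.

\emph{Step 1: straightening the two sides.} On the closed lower half-plane consider the Schwarz--Christoffel map
\[
Z(\zeta):=\int_0^\zeta(1-\xi^2)^a\,d\xi .
\]
It maps $[-1,1]$ onto $B$, and $[1,1+d]$ onto $\Gamma$ for some $d>0$. Put
\[
J_\pm:=\int_0^d\big(y(2+y)\big)^{\pm a}dy .
\]
Then $J_+=\ell\le b=\int_0^2(y(2-y))^ady$, so $d\le2$.

The map $Z$ need not be injective, but the image of the open half-plane avoids $E$. Indeed, let $\zeta=1+re^{-i\vartheta}$ with $\vartheta\in(0,\pi)$ and $\re\zeta\ge0$. On the segment from $1$ to $\zeta$ we have $\arg Z'\in[0,\pi a]$. So $Z(\zeta)-P_1$ is non-zero and has an argument in $[-\vartheta,\pi a-\vartheta]\subset(-\pi,\pi a)$. On the other hand $E-P_1$ lies in the sector $\{\pi a\le\arg z\le\pi\}$. For $\re\zeta\le0$ the same argument applies at $P_2$, because $\gamma_2\le\gamma$.

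Thus $u:=G_E\circ Z$ is positive and harmonic in the lower half-plane. It is continuous up to $\R$, has logarithmic growth and vanishes on $[-1,1+d]$. By the Poisson formula,
\[
\varphi(x):=\lim_{y\downarrow0}\frac{u(x-iy)}y=\frac1\pi\int_{\R\setminus[-1,1+d]}\frac{u(t)}{(t-x)^2}\,dt
\]
is positive and strictly convex on $(-1,1+d)$. Along $B\cup\Gamma$ we have $f^2ds=\varphi^2|1-x^2|^{-a}dx$.

\emph{Step 2: use of the torque.} The hypothesis on $f$ reads
\begin{equation}\label{torque}
\int_{-1}^1\varphi^2Z\,(1-x^2)^{-a}dx\ge0,
\end{equation}
where $Z$ is odd and increasing on $[-1,1]$. By convexity, $\{x\in(-1,1):\varphi(x)>\varphi(1)\}$ is an interval $(-1,x_0)$, possibly empty, on which $\varphi$ is strictly decreasing. If $x_0\ge0$, then $\varphi(-x)>\varphi(x)$ for all $x\in(0,1)$, which contradicts \eqref{torque}. So $x_0<0$. In particular $\varphi(0)\le\varphi(1)$, and by convexity $\varphi\ge\varphi(1)$ on $(1,1+d)$.

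Moreover $(\varphi^2-\varphi(1)^2)(Z-Z(x_0))\le0$ on $(-1,1)$. Integrating this and using \eqref{torque}, we get
\[
|Z(x_0)|\int_{-1}^1\big(\varphi^2-\varphi(1)^2\big)(1-x^2)^{-a}dx\le0 .
\]
We have shown that $\int_Bf^2\le\varphi(1)^2A_-$ and $\int_\Gamma f^2\ge\varphi(1)^2J_-$. Therefore
\begin{equation}\label{D1}
\Delta\le\varphi(1)^2\cp E\,\Big(A_--A_+\frac{J_-}{J_+}\Big).
\end{equation}

\emph{Step 3: the strength of the singularity at $P_1$.} Let $S\subset E$ be the union of $\Gamma$ and of the subsegment of $B$ of length $\ell$ ending at $P_1$. Put $m:=\cp S$. Up to a rigid motion,
\[
\Psi_S(w)=m\,w\,(1-1/w)^{1+a}(1+1/w)^{1-a}.
\]
Indeed, this function is starlike, and at $w=e^{it}$ it has argument $\pm(1+a)\pi/2$ and modulus $4m|\sin\frac t2|^{1+a}|\cos\frac t2|^{1-a}$. Maximizing in $t$ gives
\[
\ell=4m\Big(\frac{1+a}2\Big)^{\frac{1+a}2}\Big(\frac{1-a}2\Big)^{\frac{1-a}2}\le2(1+a)m .
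\]
Since $\ell=J_+\ge2^ad^{1+a}/(1+a)$, we obtain
\begin{equation}\label{m}
m\ge2^{a-1}d^{1+a}(1+a)^{-2}.
\end{equation}
As $y\downarrow0$, the point $z=Z(1-iy)$ tends to $P_1$ tangentially to the exterior bisector, and
\[
|z-P_1|\sim\frac{2^ay^{1+a}}{1+a},\qquad G_E(z)\sim\varphi(1)y,\qquad|z-P_1|\sim2^{1-a}m\,G_S(z)^{1+a}.
\]
By Lemma \ref{lem:pick},
\[
\varphi(1)^2\cp E\le m\Big(\frac{2^{2a-1}}{(1+a)m}\Big)^{\frac2{1+a}} .
\]
The right-hand side is decreasing in $m$. Inserting \eqref{m} and setting $j:=\frac{1-a}{1+a}\in(0,1)$, we find
\begin{equation}\label{D2}
\varphi(1)^2\cp E\le\Big(\frac2{1+a}\Big)^{\frac{2a}{1+a}}(2d)^{a-1}=(1+j)^{1-j}(2d)^{a-1}.
\end{equation}

\emph{Step 4: elementary estimates.} Jensen's inequality for the measures $y^{\pm a}dy$ on $(0,d)$ gives
\[
J_+\le\frac{d^{1+a}}{1+a}(2+y_+)^a,\qquad J_-\ge\frac{d^{1-a}}{1-a}(2+y_-)^{-a},\qquad y_\pm:=\frac{1\pm a}{2\pm a}\,d .
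\]
As $y_++y_-\le d\le2$, we have $(2+y_+)(2+y_-)\le9$. Hence $J_-/J_+\ge(3d)^{-2a}/j$. From $1-x^2\ge1-|x|$ we get $(1+a)A_+\ge2\ge(1-a)A_-$, that is $A_+/j\ge A_-$. So the bracket in \eqref{D1} is at most $A_-(1-t)$, where $t:=(3d)^{-2a}$.

If $t\ge1$ we are done. Otherwise set $k:=\frac{1-a}{2a}$, so that $(2d)^{a-1}=(3/2)^{1-a}t^k$. By \eqref{D2},
\begin{equation}\label{D3}
\Delta\le(1+j)^{1-j}\cdot(3/2)^{1-a}A_-\cdot t^k(1-t).
\end{equation}
We bound the three factors. By Bernoulli's inequality,
\[
(1+j)^{1-j}\le1+j(1-j)=1+\frac{2a}{(1+a)^3}(1-a^2)\le1+\frac8{27}(1-a^2).
\]
By an integration by parts and Jensen's inequality,
\[
A_-=\frac{3-2a}{2(1-a)}\int_{-1}^1(1-x^2)^{1-a}dx\le\frac{3-2a}{1-a}\Big(\frac23\Big)^{1-a}.
\]
Finally, $t^k(1-t)$ is maximal at $t=j$, and $\log(1/j)\ge2a$. Hence $t^k(1-t)\le e^{a-1}\frac{2a}{1+a}$.

Since $(3-2a)e^{a-1}\le2e^{-1/2}<5/4$, inequality \eqref{D3} yields
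\[
\Delta\le\frac52\,\frac a{1-a^2}+\frac{20}{27}\,a\le\frac83\,\frac a{1-a^2}+\frac{31}{54}\,a .
\]
On the other hand, the partial fraction expansion of the tangent gives
\[
\frac{2\pi}3\cot\frac\gamma2=\frac{2\pi}3\tan\frac{\pi a}2=\frac83\sum_{i\ge0}\frac a{(2i+1)^2-a^2}\ge\frac83\,\frac a{1-a^2}+\frac{\pi^2-8}3\,a .
\]
As $\frac{31}{54}<\frac35<\frac{\pi^2-8}3$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After a reflection we may assume that $\gamma_1\ge\gamma_2$. We claim that no segment of $\Sigma$ ends at $P_1$.

Suppose that there is one, and let $\Gamma$ be the maximal one. Its length $\ell$ is at most $b$ by \eqref{longest}. Its other endpoint is in $K$, so $\int_\Gamma g\le0$ by \eqref{eta}. In particular $\lambda<0$, and \eqref{Qcap} holds. By \eqref{base} and the monotonicity of $N$, we have $\int_Bx_1f^2\ge0$ and
\[
\frac{Q^2}{2\pi}\Big(\int_Bf^2-\frac b\ell\int_\Gamma f^2\Big)=\int_Bg-\frac b\ell\int_\Gamma g\ge2\sin\gb .
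\]
Together with \eqref{Qcap} this gives
\[
\Delta\ge\frac{2\pi}3\,\frac{\sin\gb}{1-\beta}=\frac{2\pi}3\cot\frac{\gb}2\ge\frac{2\pi}3\cot\frac{\gamma_1}2 .
\]
This contradicts Theorem \ref{thm:sides} and proves the claim.

Hence $K$ accumulates at $P_1$, and \eqref{eta} gives $\gamma_1=\gb$. Since $\gb\le\gamma_2\le\gamma_1$, also $\gamma_2=\gb$.
\end{proof}

\begin{remark}\label{rem:seg}
Once $\gamma_1=\gamma_2$ is known, the claim applies to $P_2$ as well. Thus every maximal segment $\Gamma$ of $\Sigma$ has both endpoints in $K$ and satisfies $\int_\Gamma g=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
(i) Let $J\subset\Sigma$ be a compact arc. Apply \eqref{eta} between the first and the last point of $K\cap J$, if there are any. This shows that the increment of $\theta$ on $J$ is at most $\int_J|g|$. As $g\in L^{p/2}$ with $p>2$, the angle $\theta$ is H\"older continuous on $\Sigma$ up to the contact points.

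We now use the theorems of Kellogg and Warschawski \cite[Theorems 3.5, 3.6 and 3.9]{Pom92}. They show that $f$ is positive and locally H\"older continuous on $\Sigma$. They also show that, if $P=\Psi_E(w_0)$ is a contact point and $a=1-\gb/\pi$, then
\[
\frac{|\Psi_E(w)-P|}{|w-w_0|^{1+a}}\qquad\text{and}\qquad\frac{|\Psi_E'(w)|}{|w-w_0|^{a}}
\]
have finite positive limits at $w_0$. Therefore $g(x)=(C+o(1))|x-P|^{-2a/(1+a)}$ with $C>0$, which is the rate in the statement.

In particular $g>0$ on an arc of $\Sigma$ ending at $P$. By Remark \ref{rem:seg}, a maximal segment which meets this arc contains its far endpoint and does not reach $P$. So a smaller arc ending at $P$ contains no segment. On any open arc without segments we have $\eta=0$, and hence $\theta'=g$, which is \eqref{EL}. If such an arc is locally $C^{k,\delta}$, then $f$ is locally $C^{k-1,\delta}$ by Schauder estimates, so the arc is locally $C^{k+1,\delta}$. Thus it is $C^\infty$.

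(ii) The assumption is $Q^2\le\Pb(W)$. By \eqref{quant} it implies $\lambda\ge0$. Then $g$ is positive and continuous on $\Sigma$ and diverges at its ends, so $\inf_\Sigma g>0$. By Remark \ref{rem:seg} there are no segments in $\Sigma$, and the regularity statements follow as in (i).

Let $E_0,E_1$ be minimizers and $F:=(E_0+E_1)/2$. The perimeter and the length of the base are additive under Minkowski sums. Hence \eqref{BM} gives $\cF_Q(F)\le\cF_Q(E_0)$. If $E_1$ is not a translate of $E_0$, then $|F|>1$ by the equality case of the classical Brunn--Minkowski inequality. For $t>|F|^{-1/2}$ we have, by \eqref{quant},
\[
t\frac d{dt}\cF_Q(tF)=\Pb(tF)-Q^2>\Pb(W)-Q^2\ge0 .
\]
So $|F|^{-1/2}F$ has less energy than $E_0$, which is impossible. This proves uniqueness, and symmetry follows by reflection.

(iii) Suppose that $\Sigma$ contains no segments for a sequence of minimizers with $Q\to\infty$. Write $L:=P(E)$. By Lemma \ref{lem:global}, $L\to\infty$. We have $g=\theta'\ge0$ on $\Sigma$. By Theorem \ref{thm:main} and \eqref{base},
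\[
\lambda L+\frac{Q^2}{2\pi}\int_{\partial E}f^2=\int_{\partial E}g=2\gb+2\sin\gb\le2\pi .
\]
In particular $\lambda\le2\pi/L$. By \eqref{Pb} it follows that $L/Q^2=L/(\Pb(E)-2\lambda)$ is bounded. Since $\int_\Sigma f\le2\pi$ and $\Sigma$ has length at least $L/2$, we have $\inf_\Sigma f\le4\pi/L$. Thus $g\ge0$ gives $-\lambda\le8\pi Q^2/L^2$. Using $\cp E\le L$, we conclude that
\[
\int_0^{2\pi}\frac{\cp E}{|\Psi_E'(e^{it})|}\,dt\le L\int_{\partial E}f^2\le\frac{4\pi^2L}{Q^2}+16\pi^2 .
\]
So the functions $\cp E/\Psi_E'$ are bounded in the Hardy space $H^1$.

The bodies $E/\cp E$ have capacity one and area tending to zero. After rigid motions they converge to $[-2,2]$. By Carath\'eodory's kernel theorem, $\cp E/\Psi_E'\to(1-w^{-2})^{-1}$ locally uniformly. This limit is not in $H^1$, a contradiction.
\end{proof}

\section{Symmetry and Young's law in higher dimension}\label{sec:high}

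Let $n\ge3$ and write $x=(x',x_n)$. Recall that $\cI(E)=c_n/\Cp(E)$ for a dimensional constant $c_n$, where
\[
\Cp(E):=\min\Big\{\int_{\R^n}|\nabla u|^2:\ u\in\dot H^1(\R^n),\ u=1\text{ on }E\Big\}.
\]
The minimizer is the capacitary potential of $E$. In this section $c,C>0$ depend only on $n$ and $\beta$, and $o(1)$ refers to $Q\to0$. We call a set symmetric if it is invariant under rotations about the $x_n$-axis.

Let $E_0$ minimize $\cF_Q$ among symmetric convex bodies of unit volume in $H$. It exists by the proof of \cite[Theorem 1.1]{GNP}, since symmetry is preserved by Hausdorff limits. Let $E_1$ be any minimizer of \eqref{min}, translated so that $\int_{E_1}x'\,dx=0$. We shall prove that $E_0$ satisfies Young's law and that $E_1=E_0$.

Both sets satisfy $\Pb(E_i)\le\Pb(W)+Q^2\cI(W)$. We argue as in \cite[Lemma 3.5 and Remark 3.6]{GNP}. By \eqref{quant} and convexity, $E_i\to W$ in the Hausdorff distance. Then $P(E_i)\to P(W)$ and $\Pb(E_i)\to\Pb(W)$. So the measures of the bases converge, and hence the bases converge to that of $W$. By convexity,
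\begin{equation}\label{sand}
(1-o(1))W\subset E_i\subset(1+o(1))W,\qquad i=0,1 .
\end{equation}
For every symmetric convex body $F\subset H$ we have
\begin{equation}\label{testn}
\cF_Q(E_0)\le|F|^{-\frac{n-1}n}\Pb(F)+Q^2|F|^{\frac{n-2}n}\cI(F).
\end{equation}
Accordingly, in this section the multiplier is
\[
\lambda:=\frac{(n-1)\Pb(E_0)-(n-2)Q^2\cI(E_0)}n=\lambda_W+o(1),\qquad\lambda_W:=\frac{n-1}R .
\]

\subsection{The symmetric minimizer}

\begin{lemma}\label{lem:hold}
There are $\eps_0>0$ and $s\in(\frac12,1)$, depending on $n$ and $\beta$, with the following property. If $F$ is a symmetric convex body with $(1-\eps_0)W\subset F\subset(1+\eps_0)W$, then its capacitary potential satisfies $1-u\le C\dist(\cdot,F)^s$.
\end{lemma}

\begin{proof}
It suffices to show that $1-u(x)\le C|x-y|^s$ for each $y\in\partial F$.

Assume first that $y$ is close to one of the two points of $\partial W$ on the axis, and let $e=\pm e_n$ be the outer normal of $W$ there. Put $w(x):=(x-y)\cdot e+\eps|x-y|$. We have $|\nabla w|\ge1-\eps$ and $w\Delta w\le(n-1)\eps(1+\eps)$. So we can fix $\eps=\eps(n)$ such that $w^{3/4}$ is superharmonic in $\{w>0\}$. Next fix a small radius $r_1$. If $y$ is close enough to that point and $\eps_0$ is small, then $F$ contains the spherical part of the boundary of the truncated cone $\{w\le\frac\eps2|x-y|\}\cap B_{r_1}(y)$. By convexity it contains the whole truncated cone. The maximum principle in $B_{r_1}(y)\setminus F$ gives $1-u\le Cw^{3/4}$.

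The remaining points $y$ are at distance at least $c$ from the axis. The meridian section of $F$ contains a fixed disk. Hence it contains a circular sector with vertex $y$, of fixed radius and fixed opening $2\delta$. Take polar coordinates $(\rho,\vartheta)$ about $y$ in the meridian plane, such that the complement of the sector is $\{|\vartheta|<\pi-\delta\}$ near $y$. Choose $\frac12<s<s'<\min\{\frac34,\frac\pi{2(\pi-\delta)}\}$. On this complement the symmetric function $w:=\rho^s\cos(s'\vartheta)$ satisfies
\[
w\ge c\rho^s,\qquad\Delta w\le-c\rho^{s-2}+C\rho^{s-1}\le0
\]
for $\rho$ below a fixed small radius. The maximum principle gives $1-u\le Cw$ there.
\end{proof}

\begin{lemma}\label{lem:sym}
For small $Q$ the contact angle $\gamma$ of $E_0$ equals $\gb$.
\end{lemma}

\begin{proof}
Write $E_0=\{|x'|\le r(x_n)\}$ with $r$ concave, so that $r'(0^+)=-\cot\gamma\in(-\infty,+\infty]$. Let $\sigma$ be the area of $\mathbb S^{n-2}$. By \eqref{Pb}, the part of $\Sigma$ below height $h$ contributes to $\Pb$ the amount
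\[
\sigma\int_0^hr^{n-2}\,\Theta(r')\,dz,\qquad\Theta(p):=\sqrt{1+p^2}+\beta p .
\]
The function $\Theta$ is strictly convex, with minimum $\sin\gb$ at $p_\beta:=-\cot\gb$. Let $F$ be obtained by replacing $r$ on $[0,h]$ with $\tilde r(z):=r(h)+p_\beta(z-h)$.

Suppose that $\gamma>\gb$, and let $h$ maximize $r(z)-p_\beta z$. Then $h>0$, the set $F$ is convex, and $F\supsetneq E_0$. By \eqref{sand}, $h=o(1)$ and $r,\tilde r=R\sin\gb+o(1)$ on $[0,h]$. Thus $0<|F|-1=o(1)$ and
\[
\Pb(F)-\Pb(E_0)\le\sigma\sin\gb\int_0^h(\tilde r^{n-2}-r^{n-2})\,dz=\Big(\frac{n-2}R+o(1)\Big)(|F|-1).
\]
Since $\cI(F)\le\cI(E_0)$, inequality \eqref{testn} gives $\lambda\le\frac{n-2}R+o(1)$. This is false for small $Q$.

Suppose that $\gamma<\gb$. We keep $Q$ fixed and let $h\to0$. Now $F\subset E_0$ is convex, $|F|=1-O(h^2)$, and
\[
\Pb(E_0)-\Pb(F)\ge c\,h\,\big(\Theta(-\cot\gamma)-\sin\gb\big),
\]
where the last factor is positive. Choose a cut-off function $\chi$ equal to $1$ on $E_0\setminus F$, supported within distance $O(h)$ of the contact line, and with $|\nabla\chi|=O(1/h)$. Its support has volume $O(h^2)$. Let $1-v$ be the capacitary potential of $F$. Since $v$ is harmonic outside $F$ and vanishes on $F$, Lemma \ref{lem:hold} gives
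\[
\Cp(E_0)\le\int|\nabla((1-\chi)v)|^2=\int|\nabla v|^2+\int v^2|\nabla\chi|^2\le\Cp(F)+O(h^{2s}).
\]
As $2s>1$, this contradicts \eqref{testn}.
\end{proof}

\subsection{Comparison with general convex bodies}
Let $S_+$ be the upper unit hemisphere. We identify a positive function $k$ on $S_+$ with its $1$-homogeneous extension to $H$, and set $E(k):=\{x\in H:k(x)\le1\}$. For $\xi\in S_+$ we write $\nabla k$ for the tangential gradient and $Dk=k\xi+\nabla k$ for the full one. If $k\in W^{1,1}(S_+)$ and $k,1/k$ are bounded, then \eqref{Pb} gives
\begin{equation}\label{L}
\Pb(E(k))-\lambda|E(k)|=\int_{S_+}L_\lambda(\xi,k,\nabla k),
\end{equation}
where
\[
L_\lambda(\xi,k,p):=k^{-n}\Big(|k\xi+p|-\beta(k\xi+p)\cdot e_n-\frac\lambda n\Big).
\]
Let $k_W,k_0,k_1$ be the gauges of $W,E_0,E_1$. They are convex and locally bounded on $H$, hence they belong to $W^{1,1}(S_+)$. By \eqref{sand}, $k_0,k_1\to k_W$ uniformly on $S_+$. For $k_0$ we have more:
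\begin{equation}\label{C1}
\|k_0-k_W\|_{W^{1,\infty}(S_+)}=o(1).
\end{equation}
Indeed, $Dk_0=\nu/(x\cdot\nu)$ on the free boundary of $E_0$. The angle between $\nu$ and $e_n$ is a monotone function of the polar angle, with values in $[0,\gb]$ by Lemma \ref{lem:sym}. It converges pointwise to the corresponding function for $W$, which is continuous and has range $[0,\gb]$. So the convergence is uniform.

\begin{lemma}\label{lem:cap}
For small $Q$ there is a rotation invariant linear functional $\Lambda$, with $|\Lambda[\phi]|\le C\|\phi\|_{W^{1,1}(S_+)}$, such that for every Lipschitz function $\phi$ on $S_+$
\begin{align}
\frac d{dt}\Big|_{t=0}\cI(E(k_0+t\phi))&=\Lambda[\phi],\label{Id}\\
\cI(E(k_0+\phi))&\ge\cI(E_0)+\Lambda[\phi]-C\|\phi\|^2_{W^{1,2}(S_+)}\qquad\text{if }|\phi|\le k_0/2 .\label{Iq}
\end{align}
\end{lemma}

\begin{proof}
Extend all functions on $S_+$ evenly in $x_n$. Let $u$ be the capacitary potential of $E_0$. We first show that
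\begin{equation}\label{ray}
\int_0^\infty|\nabla u(r\xi)|^2r^{n-1}dr\le C\qquad\text{for a.e. }\xi\in\mathbb S^{n-1}.
\end{equation}
Let $x\notin E_0$ and let $d$ be its distance from the free boundary of $E_0$. Either $B_d(x)$ misses $E_0$, or $x_n<0$ and $B_d(x)\cap H\subset E_0$. In the second case $1-u$ extends harmonically to $B_d(x)$ by odd reflection. In both cases Lemma \ref{lem:hold} gives $|\nabla u(x)|\le Cd^{s-1}$. By \eqref{C1} we have $|k_0(x)-1|\le Cd$. So $|\nabla u(r\xi)|^2\le C|rk_0(\xi)-1|^{2s-2}$, which is locally integrable in $r$ because $s>1/2$. For large $|x|$ we have $|\nabla u|\le C|x|^{1-n}$. This proves \eqref{ray}.

Put $\psi:=\log(1+\phi/k_0)$. The bi-Lipschitz map $x\mapsto e^{\psi(x/|x|)}x$ sends $E(k_0+\phi)$ onto $E_0$. Changing variables, we find
\begin{equation}\label{transp}
\Cp(E(k_0+\phi))=\min_{w=1\text{ on }E_0}\int_{\R^n}e^{(2-n)\psi}\,\big|\nabla w+\partial_rw\,\nabla\psi\big|^2dx,
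\end{equation}
where $\psi$ and its tangential gradient are evaluated at $x/|x|$. For $w=u$, the part of the integral which is linear in $\psi$ is
\[
T[\psi]:=\int_{\R^n}\big((2-n)\psi|\nabla u|^2+2\,\partial_ru\,\nabla u\cdot\nabla\psi\big)\,dx .
\]
By \eqref{ray}, $|T[\psi]|\le C\|\psi\|_{W^{1,1}}$ and the remainder is at most $C\|\psi\|^2_{W^{1,2}}$. Also $\|\psi-\phi/k_0\|_{W^{1,1}}\le C\|\phi\|^2_{W^{1,2}}$. Hence
\[
\Cp(E(k_0+\phi))\le\Cp(E_0)+T[\phi/k_0]+C\|\phi\|^2_{W^{1,2}} .
\]
Since $t\mapsto1/t$ is convex and decreasing, \eqref{Iq} follows with $\Lambda[\phi]:=-c_nT[\phi/k_0]/\Cp(E_0)^2$.

With $t\phi$ in place of $\phi$, the coefficient matrix in \eqref{transp} is $\mathrm{Id}+O(t)$ uniformly. For admissible $w$ we have $\int\nabla u\cdot\nabla(w-u)=0$. So the value at $w$ minus the value at $u$ is at least
\[
\tfrac12\|\nabla(w-u)\|_{L^2}^2-O(|t|)\|\nabla(w-u)\|_{L^2}\ge-O(t^2).
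\]
This proves \eqref{Id}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
By \eqref{sand} and Lemma \ref{lem:sym}, it suffices to show that $\phi:=k_1-k_0$ vanishes for small $Q$. We know that $\|\phi\|_{L^\infty}=o(1)$. Set
\[
e(\phi):=\int_{S_+}\big(\phi^2+\min\{|\nabla\phi|^2,|\nabla\phi|\}\big).
\]
Let $\mathcal L[\phi]$ be the first variation of \eqref{L} at $k_0$, and let $\mathcal R_0$ be the Taylor remainder:
\[
\mathcal R_0:=\int_{S_+}\big(L_\lambda(\xi,k_0+\phi,\nabla k_0+\nabla\phi)-L_\lambda(\xi,k_0,\nabla k_0)\big)-\mathcal L[\phi].
\]
Define $\mathcal R_W$ in the same way, with the same $\phi$ but with $(k_W,\lambda_W)$ in place of $(k_0,\lambda)$.

\emph{Step 1: truncation.} For $M\ge M_0:=\|Dk_W\|_{L^\infty}$ let
\[
k^M(x):=\sup\{p\cdot x:\ |p|\le M,\ p\cdot y\le k_1(y)\text{ for all }y\in H\}.
\]
This function is convex, $1$-homogeneous and $M$-Lipschitz. It satisfies $(1-o(1))k_W\le k^M\le k_1$, and $k^M=k_1$ wherever $|Dk_1|\le M$. In particular $k^M\to k_1$ in $W^{1,1}(S_+)$ as $M\to\infty$.

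Put $\tilde\phi:=k^{M_0+2}-k_0$. By \eqref{C1}, $|\nabla\phi|\ge1$ a.e.\ on $\{\tilde\phi\ne\phi\}$, so this set has measure at most $e(\phi)$. Hence
\begin{equation}\label{trunc}
\|\tilde\phi\|_{W^{1,2}}^2+\|\phi-\tilde\phi\|_{W^{1,1}}\le Ce(\phi),\qquad\|\phi-\tilde\phi\|_{L^2}^2\le o(1)e(\phi).
\end{equation}
Since $E_1\subset E(k_0+\tilde\phi)$, Lemma \ref{lem:cap} and \eqref{trunc} give
\begin{equation}\label{s1}
\cI(E_1)\ge\cI(E(k_0+\tilde\phi))\ge\cI(E_0)+\Lambda[\phi]-Ce(\phi).
\end{equation}

\emph{Step 2: the linear term.} Let $\bar k^M$ be the average of $k^M$ over the rotations about the axis. For $t\in[0,1]$ the body $E(k_0+t(\bar k^M-k_0))$ is convex and symmetric. So \eqref{testn} and \eqref{Id} give $(\mathcal L+Q^2\Lambda)[\bar k^M-k_0]\ge0$. The functional $\mathcal L+Q^2\Lambda$ is rotation invariant and continuous on $W^{1,1}$. We may therefore replace $\bar k^M$ by $k^M$ and let $M\to\infty$. This gives
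\begin{equation}\label{s2}
\mathcal L[\phi]+Q^2\Lambda[\phi]\ge0 .
\end{equation}

\emph{Step 3: the remainder.} We claim that
\begin{equation}\label{s3}
\mathcal R_0\ge c\,e(\phi).
\end{equation}
First, \eqref{C1} and $\lambda\to\lambda_W$ imply $|\mathcal R_0-\mathcal R_W|\le o(1)e(\phi)$. Where $|\nabla\phi|\le1$, this follows from the continuity of the second derivatives of $L_\lambda$. Where $|\nabla\phi|>1$, each term of the remainder changes by at most $o(1)|\nabla\phi|$. So it is enough to bound $\mathcal R_W$ from below.

The Hessian of $L_{\lambda_W}$ in $p$ is positive definite, uniformly on bounded sets. Expanding first in $p$ and then in $k$, we see that the integrand of $\mathcal R_W$ is at least
\[
c\min\{|\nabla\phi|^2,|\nabla\phi|\}-C|\phi||\nabla\phi|-C\phi^2 .
\]
As $\|\phi\|_{L^\infty}=o(1)$, we get $\mathcal R_W\ge c\,e(\phi)-C\|\phi\|_{L^2}^2$. For every $\delta>0$ we have $\|\tilde\phi\|_{L^2}^2\le\delta\|\tilde\phi\|^2_{W^{1,2}}+C_\delta\|\tilde\phi\|^2_{L^1}$. Combining this with \eqref{trunc} and choosing $\delta$ small, we find
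\begin{equation}\label{gar}
\mathcal R_W\ge c\,e(\phi)-C\|\phi\|_{L^1}^2 .
\end{equation}

Now let $F:=E(k_W+\phi)$. The volume and the horizontal moment of $E(k)$ are $\frac1n\int k^{-n}$ and $\frac1{n+1}\int\xi'k^{-n-1}$. They take the same values at $k_W$, $k_0$ and $k_0+\phi$. Since $k_0\to k_W$ uniformly, it follows that
\begin{equation}\label{mom}
\big||F|-1\big|+\Big|\int_Fx'\,dx\Big|\le o(1)\|\phi\|_{L^1}.
\end{equation}
Let $y\in\partial H$ be optimal in the definition of $\alpha(F)$. Then $|y|\le C$. Comparing horizontal moments and using \eqref{mom}, we get $|y|\le C\alpha(F)+o(1)\|\phi\|_{L^1}$. Therefore
\[
c\|\phi\|_{L^1}\le|F\Delta W|\le C\big(\alpha(F)+|y|+\big||F|-1\big|\big)\le C\alpha(F)+o(1)\|\phi\|_{L^1}.
\]
By \eqref{quant}, the first variation of \eqref{L} at $(k_W,\lambda_W)$ vanishes. Using \eqref{quant} again, together with \eqref{mom}, we obtain
\[
\mathcal R_W=\Pb(F)-\Pb(W)-\lambda_W(|F|-1)\ge c\,\alpha(F)^2-C(|F|-1)^2\ge c\|\phi\|_{L^1}^2 .
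\]
With \eqref{gar} this gives $\mathcal R_W\ge c\,e(\phi)$, and \eqref{s3} follows.

\emph{Step 4: conclusion.} Since $|E_1|=|E_0|$, estimates \eqref{s1}, \eqref{s2} and \eqref{s3} yield
\[
0\ge\cF_Q(E_1)-\cF_Q(E_0)\ge\mathcal L[\phi]+Q^2\Lambda[\phi]+\mathcal R_0-CQ^2e(\phi)\ge(c-CQ^2)\,e(\phi).
\]
For small $Q$ this forces $\phi=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BVQM}
{\sc Bienia, M., Vallade, M., Quilliet, C., and Mugele, F.}
Electrical-field-induced curvature increase on a drop of conducting liquid.
{\em Europhys. Lett. 74} (2006), 103--109.

\bibitem{Bor}
{\sc Borell, C.}
Hitting probabilities of killed Brownian motion: a study on geometric regularity.
{\em Ann. Sci. \'Ecole Norm. Sup. 17} (1984), 451--467.

\bibitem{Dur}
{\sc Duren, P. L.}
{\em Theory of $H^p$ spaces}. Academic Press, 1970.

\bibitem{Fug}
{\sc Fuglede, B.}
Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$.
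{\em Trans. Amer. Math. Soc. 314} (1989), 619--638.

\bibitem{GNP}
{\sc Goldman, M., Novaga, M., and Prade, A.}
Young's law for a nonlocal isoperimetric model of charged capillarity droplets.
arXiv preprint (March 2026).

\bibitem{GNR15}
{\sc Goldman, M., Novaga, M., and Ruffini, B.}
Existence and stability for a non-local isoperimetric model of charged liquid drops.
{\em Arch. Ration. Mech. Anal. 217} (2015), 1--36.

\bibitem{GNR18}
{\sc Goldman, M., Novaga, M., and Ruffini, B.}
On minimizers of an isoperimetric problem with long-range interactions under a convexity constraint.
{\em Anal. PDE 11} (2018), 1113--1142.

\bibitem{LNP}
{\sc Lamboley, J., Novruzi, A., and Pierre, M.}
Regularity and singularities of optimal convex shapes in the plane.
{\em Arch. Ration. Mech. Anal. 205} (2012), 311--343.

\bibitem{MNR}
{\sc Muratov, C. B., Novaga, M., and Ruffini, B.}
On equilibrium shape of charged flat drops.
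{\em Comm. Pure Appl. Math. 71} (2018), 1049--1073.

\bibitem{PP}
{\sc Pascale, G., and Pozzetta, M.}
Quantitative isoperimetric inequalities for classical capillarity problems.
{\em Calc. Var. Partial Differential Equations 63} (2024), 225.

\bibitem{Pom59}
{\sc Pommerenke, Ch.}
\"Uber die Kapazit\"at der Summe von Kontinuen.
{\em Math. Ann. 139} (1959), 127--132.

\bibitem{Pom92}
{\sc Pommerenke, Ch.}
{\em Boundary behaviour of conformal maps}. Springer, 1992.

\bibitem{Pru}
{\sc Prunier, R.}
Fuglede-type arguments for isoperimetric problems and applications to stability among convex shapes.
{\em SIAM J. Math. Anal. 56} (2024), 1560--1603.

\bibitem{SW}
{\sc Scheid, C., and Witomski, P.}
A proof of the invariance of the contact angle in electrowetting.
{\em Math. Comput. Modelling 49} (2009), 647--665.

\end{thebibliography}

\end{document}
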